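\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\term}[1]{\emph{#1}}
\newcommand{\eps}{\varepsilon}

\title{Hinged Dissections by Peeling and Splicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a simpler proof of the theorem of Abbott, Abel, Charlton, Demaine,
  Demaine, and Kominers that finitely many polygons of equal area have a common
  hinged dissection which folds without self-intersection.  Starting from any
  unhinged dissection, we carve out a skeleton of congruent rhombi and attach
  the leftover pieces one at a time, each in all of the target polygons at
  once.  The same construction gives the pseudopolynomial bound, for which the
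  original proof needs a second construction.  It also removes the restriction
  to a constant number of targets: for $k$ polygons on an $N\times N$ grid it
  uses $kN^{O(1)}$ pieces and runs in time polynomial in $k$ and~$N$.
\end{abstract}

\section{Introduction}

It has been known since the early nineteenth century that two polygons of equal
area can be assembled from the same finite set of pieces.  The theorem is due to
Lowry, Wallace, Bolyai, and Gerwien; Frederickson \cite{Fre97} tells its history.
It extends to any finite number of polygons, because each can be dissected into
the same rectangle and the cuts can be overlaid there.

In a \emph{hinged} dissection the pieces must also stay joined at their vertices
as they pass from one shape to another.  Dudeney's four-piece dissection of a
triangle into a square is the familiar example, and many others are collected in
\cite{Fre02}.  Overlaying two hinged dissections usually disconnects them, and
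for a long time general constructions were known only for special families, such
as polyforms \cite{DDE05} and mirror images \cite{Epp01}.

Abbott, Abel, Charlton, Demaine, Demaine, and Kominers \cite{AAC07,AAC12} proved
in 2007 that hinged dissections always exist.  They hinge an ordinary dissection
and then rearrange it by moving subtrees.  Each move cuts up the figure, so later
moves must be simulated across the cuts left by earlier ones (``pseudosubtree
movement''), and the number of pieces can grow exponentially.  To obtain a
pseudopolynomial bound they give a second construction, built from area-matched
chains of triangles, a hinged dissection between rectangles, ``pseudocuts,'' and
a further kind of subtree move.  That bound is stated for a constant number of
polygons in \cite{AAC07}, and for two polygons in \cite{AAC12}.

\paragraph{Our results.}
We replace both constructions by one, which never simulates a move or a cut
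across earlier cuts.  Section~\ref{sec:universal} starts with a \emph{skeleton}
of congruent rhombi that touches all of the remaining pieces in every target
polygon.  Its rhombi are interchangeable, so it is easy to hinge.  We then keep a
\emph{belt} of thin triangles running around everything hinged so far, and
\emph{splice} the remaining pieces into the belt one by one.  A splice doubles
the belt.  However, in any one target most of the belt is folded away, and the
parts that are folded away in all targets can be left behind when we \emph{peel}
off a fresh belt.  This keeps the size polynomial.
Section~\ref{sec:motion} supplies the continuous motion, and
Section~\ref{sec:pseudopoly} applies the construction to a dissection by
lattice lines.

Several ingredients are borrowed.  From \cite{AAC07} we take the chain of thin
isosceles triangles that can either lie along a boundary or fold into a fan (a
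``kite-sweep''), the use of two such chains that trade places, and the nesting of
one chain in another.  We also follow that paper in obtaining the motion from a
chain of obtuse triangles and the theory of slender adornments.  Hinging
congruent tiles by walking around a tree comes from \cite{DDE05}; see also
\cite{Epp01}.  What we add is the skeleton, the splice at $k$ different places
at once, and the pruning of the belt.  Apart from textbook facts, the proof
assumes only the classical dissection theorem and the unfolding results quoted
as Theorem~\ref{thm:slender}.

We obtain the main theorem of \cite{AAC07}, with $k$ no longer required to be
constant.  (We do not treat that paper's separate theorem on polyhedra.)

\begin{thm}\label{thm:main}
  Let $P_1,\dots,P_k$ be polygons of equal area.  There is a hinged chain of
  triangles that forms each $P_j$ and moves continuously from each to every
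  other without self-intersection.  If all vertices of the polygons lie in
  $\{0,\dots,N\}^2$, where $N\ge2$, then such a chain with $kN^{O(1)}$ pieces
  can be computed in time polynomial in $k$ and~$N$.
\end{thm}

\section{Terminology}\label{sec:terminology}

A \term{polygon} is a compact region with connected interior, bounded by
finitely many segments.  Any boundary point may be declared a vertex.  The
angular sectors that a polygon occupies at its vertices are its \term{corners}.
Polygons are moved only by translations and rotations.  A \term{common
dissection} of $P_1,\dots,P_k$ is a finite set of polygons that can be placed so
as to tile each~$P_j$.  The classical theorem says that polygons of equal area
have one, and by triangulating we may take its pieces to be convex.

A \term{hinged figure} is a finite set of polygons, its \term{links}, connected
in a tree by \term{hinges}.  Each hinge joins two corners of different links, and
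each corner has at most one hinge.  A \term{configuration} places the links with
disjoint interiors so that the two corners of every hinge meet at a point and no
two hinges cross.  Here two hinges at the same point \term{cross} if their
corners alternate around it.  Thus the hinges at a point can be drawn as disjoint
chords of a small disk.  A \term{common hinged dissection} of $P_1,\dots,P_k$ is
a hinged figure with a configuration tiling each~$P_j$.

A \term{chain} is a sequence of triangles, each lying to the left of a directed
side called its \term{base}, with the end of each base hinged to the start of the
next.  A \term{belt} is a chain whose links are grouped into consecutive
\term{pairs}, the two bases of a pair having equal length.  In a given
configuration a pair is \term{shut} if its two bases coincide, and \term{open}
otherwise.  A shut pair begins and ends at the same point.  In a
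\term{$\beta$-belt} every link is isosceles with base angles~$\beta$, so that a
shut pair is a rhombus with angle $2\beta$ at that point.

\section{Universal Hinged Dissection}\label{sec:universal}

Fix a common dissection of $P_1,\dots,P_k$ into convex pieces.  In this section
we turn it into a hinged dissection.  There are three steps: building the
skeleton, peeling a belt, and splicing in a leftover piece.

\subsection{Building the Skeleton}

Call two pieces adjacent in $P_j$ if they share a segment there.  This adjacency
graph is connected.  Choose a spanning tree of it, and call the midpoints of the
corresponding shared segments the \term{gates} of~$P_j$.  On each piece, mark its
vertices and the gates that lie on it in each of the $k$ polygons.  Join an
interior point of the piece, its \term{center}, to all the marks by segments,
called \term{spokes}.  The spokes divide the pieces into triangles, called
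\term{wedges}.  Let $m$ be the number of wedges.  Choose positive numbers
$\theta,\lambda,\Lambda,\eps$ so that all angles of wedges are at least~$\theta$,
all their sides have length in $[\lambda,\Lambda]$, and
$\eps\le\lambda\theta^2/400$.  Note that $\theta\le\pi/3$.

Bend each spoke slightly: if its length is~$\ell$, replace it by a path of two
segments, each of length $\eps\lceil\ell/2\eps\rceil$, with the same ends.  These
segments make an angle less than $\theta/8$ with the spoke, because the cosine of
that angle exceeds $1-2\eps/\ell\ge1-\theta^2/200>\cos(\theta/8)$.  Divide the
bent spokes into edges of length~$\eps$.  Thicken each edge into a rhombus that
has the edge as its long diagonal and has acute angles~$\theta/4$.  These
congruent rhombi form the \term{skeleton}.  The first lemma says only that there
is room for the cuts we shall make.

\begin{lem}\label{lem:room}
  The rhombi have disjoint interiors, and removing them from the pieces leaves
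  $m$ simple polygons, called \term{plates}.  Each plate $K$ has a vertex~$a_K$,
  its \term{anchor}, which is an obtuse vertex of a rhombus, and contains a
  quarter disk $Q_K$ of radius $\eps$ centered at~$a_K$, with the following
  property.  Subdivide the edges of $K$ in any way, and erect on each part an
  inward isosceles triangle with base angles $\beta\le\theta/4$.  These triangles
  have disjoint interiors, and removing them leaves a simple polygon with
  $Q_K\setminus\{a_K\}$ in its interior.
\end{lem}

\begin{proof}
  The \emph{diamond} of a side $s$ of a wedge is the rhombus with diagonal $s$
  and angle $\theta$ at both ends of~$s$.  The half of it in the wedge lies in
  the triangle spanned by $s$ and the wedge's incenter.  So the diamonds of a
  piece have disjoint interiors.  Call a path between the ends of $s$ \emph{flat}
  if all its edges make angles less than $\theta/2$ with~$s$.  A flat path is the
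  graph of a function over~$s$, and apart from its ends it lies in the interior
  of the diamond.  The row of rhombi along a spoke is bounded by two paths whose
  edges make angles less than $\theta/4$ with the spoke.  Hence each wedge gives
  one plate, bounded by three flat paths, and these paths are still flat after
  the isosceles triangles are removed.

  Now take a spoke of the wedge of~$K$, say of length~$\ell$, and regard it as
  horizontal, with $K$ above its row of rhombi.  Let $a_K$ be the upper obtuse
  vertex of a rhombus next to the bend, and let $Q_K$ point straight up.  As
  $\theta/2<\pi/4$, the set $Q_K\setminus\{a_K\}$ lies above every flat path
  through~$a_K$.  Its points project to within $2\eps$ of the midpoint of the
  spoke, and their height is at most
  $\frac\ell2\tan\frac\theta4+\eps<(\frac\ell2-2\eps)\tan\frac\theta2$.
  So they lie below the upper boundary of the diamond.
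\end{proof}

We shall attach the plates one at a time; those not yet attached are
\term{loose}.  A \term{stage} consists of a hinged figure, a belt in that figure
with bases of length at most~$\eps$, and $k$ configurations, such that for
every~$j$:
\begin{enumerate}
\item[(i)] the $j$th configuration and the loose plates together tile~$P_j$;
\item[(ii)] for each loose plate~$K$, some pair of the belt ends at $a_K$ in this
  configuration and is followed by another pair, and the two bases hinged there
  lie along the boundary of~$K$.
\end{enumerate}
The position along the belt in (ii) is allowed to depend on~$j$.

\begin{lem}\label{lem:start}
  There is a stage in which all plates are loose and the figure is a belt with
  two pairs per rhombus and base angles at least $\theta/8$.
\end{lem}

\begin{proof}
  Cut each rhombus along both diagonals into four right triangles, with the
  hypotenuses as bases.  In $P_j$, join the bent spokes at the centers and at the
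  gates of~$P_j$, and nowhere else.  They form a tree.  A gate of $P_j$ lies on
  only two pieces, so distinct vertices of this tree can coincide only if they
  are leaves.

  Start at an obtuse vertex of a rhombus that is not an anchor, and walk around
  the tree along the sides of the rhombi, keeping the rhombi on the left.  Hinge
  the right triangles in the order met, and let each pair run from one obtuse
  vertex to the next.  All pairs are alike, and their number does not depend
  on~$j$, so we get the same belt for every~$j$.  Each hinge joins two corners
  that are consecutive among the belt's corners at its point, so no hinges cross.
  The walk passes every anchor, which gives~(ii).
\end{proof}

\subsection{Peeling a Belt}

\begin{lem}\label{lem:peel}
  Given a stage, let $\beta>0$ be smaller than all base angles of its belt.  Then
  there is a stage with the same loose plates whose belt is a $\beta$-belt that
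  \begin{enumerate}
  \item[\rm(a)] is hinged to the rest of the figure only at its first link,
  \item[\rm(b)] has as many open pairs in each configuration as the old belt, and
  \item[\rm(c)] has no pair that is shut in all $k$ configurations.
  \end{enumerate}
\end{lem}

\begin{proof}
  From each link of the belt cut the isosceles triangle with the same base and
  with base angles~$\beta$.  What remains of the link is a dart, which keeps the
  link's three vertices and all of its hinges.  Hinge the new triangles in order
  to form a new belt.  Where an old hinge joined links $i$ and $i+1$, the
  corners now appear in the counterclockwise order
  \[
    \text{dart } i,\quad \text{triangle } i,\quad\dots,\quad
    \text{triangle } i+1,\quad \text{dart } i+1,\quad\dots
  \]
  So the chord of each new hinge runs right alongside the chord of an old one,
  and no crossing arises.

  Suppose that a pair of the new belt is shut in all $k$ configurations.  Drop it
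  from the belt, glue its triangles back into their darts, and hinge its
  predecessor to its successor (if it has both).  In every configuration the
  first and last corners of the dropped pair were neighbors around one point.  We
  have therefore merged two chords with neighboring ends, which creates no
  crossing.  Repeat until (c) holds.  A pair with a base along a loose plate is
  open, so (ii) survives.

  Finally, hinge the apex of the first triangle of the new belt to the dart from
  which it was cut.  No other link touches this point.
\end{proof}

\subsection{Splicing In a Plate}

Divide each edge of each plate $K$, of length $\ell$ say, into
$2\lceil\ell/2\eps\rceil$ equal parts.  Let $2q_K$ be the total number of parts
on~$K$.

\begin{lem}\label{lem:splice}
  Suppose that the belt of a stage is a $\beta$-belt of $n$ pairs, hinged to the
  rest of the figure only at its first link, and that
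  $\beta\le\min\{\theta/4,\,\pi/4n\}$.  Let $K$ be a loose plate.  Then there is a
  stage in which $K$ is attached and the other loose plates remain loose.  Its
  belt is a $\beta$-belt of $2n+q_K$ pairs, with $q_K$ more open pairs in each
  configuration than before.
\end{lem}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[font=\small]
    \fill[black!6] (-3.6,0) rectangle (3.6,2.4);
    \foreach \x/\col in {-3.6/white,-1.8/white,0/black!45,1.8/black!45}
      \filldraw[fill=\col] (\x,0) -- ++(1.8,0) -- ++(-.9,-.175) -- cycle;
    \foreach \x in {-3.6,-1.8,0,1.8}
      \filldraw[fill=black!20] (\x,0) -- ++(1.8,0) -- ++(-.9,.175) -- cycle;
    \foreach \ang/\len/\col in
      {123/1.5/white,101/1.8/white,79/1.8/black!45,57/1.4/black!45}{
      \filldraw[fill=\col] (0,0) -- ({\ang+11}:{.509*\len}) -- (\ang:\len)
        -- ({\ang-11}:{.509*\len}) -- cycle;
      \draw (0,0) -- (\ang:\len);}
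    \node at (123:1.8) {$X'_1$};  \node at (101:2.08) {$X'_2$};
    \node at (79:2.08) {$X_3$};   \node at (57:1.7) {$X_4$};
    \node at (1.8,-.45) {$X_2$};  \node at (-1.8,-.45) {$X'_3$};
    \node at (1.8,.4) {$Y_1$};    \node at (-1.8,.4) {$Y_q$};
    \node at (2.7,1.8) {core};
    \fill (0,0) circle (1.3pt);   \node at (0,-.3) {$a$};
  \end{tikzpicture}\qquad
  \begin{tikzpicture}[font=\small,scale=.56]
    \foreach \x/\lab in {0/b,1/c,2/r_1,3/r'_1,4/r_2,5/r'_2,%
                         6/r_3,7/r'_3,8/r_4,9/r'_4,10/d,11/e}{
      \fill (\x,0) circle (2.5pt);
      \node[anchor=base] at (\x,-.8) {$\lab$};}
    \foreach \x in {1,3,7,9} \draw (\x,0) arc (180:0:.5);
    \foreach \x in {0,6} \draw (\x,0) arc (180:0:2.5);
  \end{tikzpicture}
  \caption{A splice with $n=4$ and $t=2$.  Left: the belt near the anchor, drawn
    schematically with the plate above the line.  Right: the corners at the
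    anchor in clockwise order, and their hinges.}
  \label{fig:splice}
\end{figure}

\begin{proof}
  Write $X_1,\dots,X_n$ for the pairs of the belt, $a=a_K$, and $q=q_K$.  We cut
  $K$ into three parts, as in Figure~\ref{fig:splice}; Lemma~\ref{lem:room}
  provides the room.
  \begin{itemize}
  \item The \emph{collar} consists of the isosceles triangles with base angles
    $\beta$ on the $2q$ parts of the boundary.  Taken counterclockwise from~$a$,
    they form pairs $Y_1,\dots,Y_q$.
  \item The \emph{fan} consists of rhombi $R_1,\dots,R_n$, placed side by side in
    clockwise order around~$a$, where $R_i$ is the shape of $X_i$ when shut.  It
    fits in $Q_K$ because $2n\beta\le\pi/2$ and the bases have length at
    most~$\eps$.  Cutting each $R_i$ along its long diagonal gives a copy $X'_i$
    of~$X_i$.
  \item The \emph{core} is the rest of~$K$.  Its interior is connected.  We hinge
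    it to the apex of the first link of~$Y_1$, a point that no other link touches.
  \end{itemize}
  The new belt is
  \[
    X_1\cdots X_n\;\;Y_1\cdots Y_q\;\;X'_1\cdots X'_n .
  \]

  Consider the $j$th configuration.  By (ii), the old belt passes from $X_t$ to
  $X_{t+1}$ at~$a$, for some $t$ with $1\le t<n$ that depends on~$j$.  Place the
  pairs of the new belt, in order, as follows:
  \begin{center}
    \begin{tabular}{ll}
      $X_1,\dots,X_t$ & stay where they were;\\
      $X_{t+1},\dots,X_n$ & are shut and fill $R_{t+1},\dots,R_n$;\\
      $Y_1,\dots,Y_q$ & form the collar;\\
      $X'_1,\dots,X'_t$ & are shut and fill $R_1,\dots,R_t$;\\
      $X'_{t+1},\dots,X'_n$ & take the old places of $X_{t+1},\dots,X_n$.
    \end{tabular}
  \end{center}
  Each of these five groups ends at $a$ when the next begins at~$a$, so the belt
  holds together.  Its first link has not moved, so the rest of the old figure
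  stays in place.  Every old place and every part of $K$ is filled exactly once,
  which gives (i) and the count of open pairs.  Any two consecutive old places,
  other than the two that met at~$a$, still hold consecutive pairs.  This gives
  (ii) for the other loose plates.

  It remains to check that no hinges cross.  Away from~$a$, each hinge either
  occupies the position of an old hinge, or joins two corners inside $K$ that are
  separated by at most a corner of the core.  So there are no crossings away
  from~$a$.  At $a$, the two corners of the old hinge between $X_t$ and $X_{t+1}$
  flanked~$K$.  Reading clockwise across $K$ from one to the other, and skipping
  the core, we now see
  \[
    b,\;\; c,\;\; r_1,\,r'_1,\;\dots,\;r_n,\,r'_n,\;\; d,\;\; e .
  \]
  Here $b$ begins $X'_{t+1}$, $c$ ends $Y_q$, $d$ begins $Y_1$, and $e$ ends
  $X_t$, while $r_i$ begins and $r'_i$ ends the pair in~$R_i$.  The hinges among
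  these corners are
  \[
    e\,r_{t+1},\;\; r'_{t+1}r_{t+2},\;\dots,\; r'_n\,d
    \qquad\text{and}\qquad
    c\,r_1,\;\; r'_1r_2,\;\dots,\; r'_t\,b .
  \]
  All of them join neighbors in the list except $r'_t\,b$ and $e\,r_{t+1}$, and
  these two span disjoint intervals.  Every other hinge at $a$ has both corners
  outside the listed range.  So there is no crossing at $a$ either.
\end{proof}

\subsection{Assembling the Figure}

\begin{thm}\label{thm:hinge}
  The polygons $P_1,\dots,P_k$ have a common hinged dissection whose links have
  $O(km^2\Lambda/\eps)$ corners in total.
\end{thm}

\begin{proof}
  Let $W$ be the number of pairs in the belt of Lemma~\ref{lem:start} plus
  $\sum_K q_K$.  Then $W=O(m\Lambda/\eps)$.  Choose angles
  \[
    \min\{\theta/8,\;\pi/(4kW)\}>\beta_1>\beta_2>\dots>\beta_m>0 .
  \]
  Begin with the stage of Lemma~\ref{lem:start}.  In round $r=1,\dots,m$, peel a
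  $\beta_r$-belt and then splice in the $r$th plate.

  At all times, each configuration has at most $W$ open pairs.  After a peel,
  every pair is open in at least one of the $k$ configurations, so the belt has
  $n\le kW$ pairs.  Hence Lemma~\ref{lem:splice} applies, and each round adds
  $O(kW)$ corners.  After $m$ rounds no plate is loose, so the $j$th
  configuration tiles~$P_j$.
\end{proof}

\section{Continuous Motion}\label{sec:motion}

Call a chain \term{obtuse} if in each link the angle opposite the base is obtuse.
Together with Theorem~\ref{thm:hinge}, the following theorem proves the first
assertion of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:motion}
  A hinged figure with $v$ corners can be cut and rehinged into an obtuse chain of
  $O(v)$ links, so that every configuration of the figure gives a configuration
  of the chain covering the same region.  Any two configurations of an obtuse
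  chain are joined by a continuous motion through configurations.
\end{thm}

\subsection{Forming a Chain}

The first half is the chainification of \cite{AAC07}; we include the argument.

\begin{proof}[Proof of the first half of Theorem~\ref{thm:motion}]
  Triangulate each link using its own vertices, and give each hinged corner's
  hinge to one of the triangles in that corner.  Connect the triangles of each
  link in a tree by further hinges, each at one end of a shared diagonal.  A
  corner of a triangle may now carry several hinges.  In any configuration, draw
  each new hinge as a tiny chord across its diagonal, and let the chord of each
  old hinge end in the middle of its corner.  The chords are disjoint, and their
  order along each corner is the same in all configurations.

  Pull the triangles slightly apart and thicken the chords.  As the triangles are
  connected in a tree, the result is a topological disk.  Walk counterclockwise
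  around its boundary.  The walk follows each side of each triangle once, in an
  order that does not depend on the configuration.  It passes from each side to
  the next along a short arc near their common endpoint, and these arcs are
  disjoint.

  Cut each triangle at its incenter into three triangles having its sides as
  bases.  Each angle at the incenter is $\pi/2$ plus half an angle of the
  triangle, and so is obtuse.  Hinge all these triangles into an open chain in the
  order of the walk.  The disjoint arcs show that no hinges cross.
\end{proof}

\subsection{Opening the Chain}

We use the Carpenter's Rule Theorem of Connelly, Demaine, and Rote, and the case
of obtuse triangles in the theorem of Connelly et al.\ on slender adornments.

\begin{thm}[{\cite{CDR03} and \cite[Section~4]{CDD10}}]\label{thm:slender}
  A simple open polygonal path in the plane can be straightened by a continuous
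  motion that preserves edge lengths and never decreases the distance between
  two vertices.  Suppose that each edge is the base of a triangle with an obtuse
  angle opposite that edge, and that these triangles initially have disjoint
  interiors.  Then they have disjoint interiors throughout any such motion.
\end{thm}

The bases of our chain may touch one another, so we perturb them and pass to a
limit.  Limits of this kind are used in \cite{ADG09} for self-touching chains and
in \cite{Par09} for curves.

\begin{proof}[Proof of the second half of Theorem~\ref{thm:motion}]
  Up to rigid motion, the chain has only one configuration in which its bases
  form a straight path.  So it suffices to straighten a given configuration.

  For small $\delta>0$, shrink each link about its incenter by the factor
  $1-\delta$.  Around each hinge point draw a circle so small that it misses the
  shrunken links.  Replace each hinge by three short edges: from one shrunken
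  corner along its angle bisector to the circle, across a chord, and out along
  the bisector of the other corner.  Because no hinges cross, the shrunken bases
  and the short edges form a simple path.  Give the short edges obtuse triangles
  flat enough to overlap nothing, and straighten the path by
  Theorem~\ref{thm:slender}, holding its first edge fixed along the $x$-axis.

  Parametrize this motion by $\tau\in[0,1]$ so that the sum of all distances
  between vertices is an affine function of~$\tau$.  Every one of these distances
  is nondecreasing, and is therefore Lipschitz in $\tau$ with a constant
  independent of~$\delta$.  The distances from a vertex $(x,y)$ to the two ends of
  the first edge determine $x$ and $|y|$ continuously, and $y$ can change sign
  only by passing through~$0$.  So the motions are equicontinuous.  By the
  Arzel\`a--Ascoli theorem they converge uniformly along some sequence
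  $\delta\to0$.

  In the limit the short edges vanish.  We obtain a continuous motion that
  straightens the original chain, keeps the interiors of its links disjoint, and
  never decreases the distance between two hinges.  If two hinges coincide at
  time~$\tau$, then they have coincided throughout $[0,\tau]$.  The cyclic order
  of their four corners cannot have changed in that time, so they do not cross.
\end{proof}

\section{Pseudopolynomial}\label{sec:pseudopoly}

Now suppose that the vertices lie in $\{0,\dots,N\}^2$; a rational grid reduces
to this case by scaling.  To prove the second assertion of
Theorem~\ref{thm:main}, we need only feed Section~\ref{sec:universal} an unhinged
dissection whose pieces are not too small.

\subsection{Dissecting Along Lattice Lines}

We use the standard connection between tilings and dissections (compare
\cite{LL18}).  Cut the plane into convex \term{cells} along all lines $px+qy=c$,
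where $p,q,c$ are integers, $(p,q)\ne(0,0)$, and $|p|,|q|\le N$.  Each cell lies
in a unit square.  Only $O(N^4)$ of the lines meet $[0,N]^2$, so this square
contains $O(N^8)$ cells.  The group $G$ of maps $z\mapsto\pm z+w$, with
$w\in\mathbb Z^2$, consists of translations and half-turns and permutes the cells.

\begin{lem}\label{lem:cells}
  The cells in $P_1$ form a common dissection of $P_1,\dots,P_k$.
\end{lem}

\begin{proof}
  Let $A$ be the common area.  Triangulating $P_j$ with all its lattice points as
  vertices gives $2A$ lattice triangles of area~$\frac12$.  Their sides lie on our
  lines, so each is a union of cells.  Such a triangle and its image under the
  half-turn about the midpoint of a side form a fundamental parallelogram
  for~$\mathbb Z^2$.  Hence the triangle is a fundamental domain for~$G$, and
  contains exactly one cell from each $G$-orbit.  So every $P_j$ consists of
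  exactly $2A$ cells from each orbit.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
  Apply Section~\ref{sec:universal} to the dissection of Lemma~\ref{lem:cells}.
  Adjacent cells share a whole edge, so every gate is the midpoint of an edge, and
  $m=N^{O(1)}$.  As the center of a cell take the centroid of three of its
  vertices.  The vertices of cells are rational with denominators at most $2N^2$.
  So each wedge has rational vertices with denominators $N^{O(1)}$, and its area
  is at least $N^{-O(1)}$.  Its diameter is at most $\Lambda=\sqrt2$.  We may
  therefore take $\lambda$, $\theta$, and $\eps$ to be at least $N^{-O(1)}$.
  Theorems~\ref{thm:hinge} and~\ref{thm:motion} now give a chain of $kN^{O(1)}$
  links.

  Each step of the construction is explicit and takes a number of operations
  polynomial in $k$ and~$N$.  To see that the arithmetic can be done exactly,
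  choose $\eps$, $\tan(\theta/8)$, and all $\tan\beta_r$ to be reciprocals of
  integers of size $(kN)^{O(1)}$.  In every configuration of every stage, each
  base of the belt is a side of a skeleton rhombus, a part of an edge of a plate,
  or the long diagonal of a rhombus in a fan.  In the last case it has the length
  of a base of one of the first two kinds, and it makes an angle with a side of
  $Q_K$ that is a multiple of some~$\beta_r$, at most $2kW\beta_r$.  The tangent
  of this angle is rational with polynomially many bits.  Every other vertex is an
  apex over such a base, a vertex of a plate, the center of a skeleton rhombus, or
  the incenter of a triangle on such points.  Thus errors and formulas do not
  accumulate from round to round: every coordinate is obtained from rationals with
  polynomially many bits by a bounded number of arithmetic operations and square
  roots.  Such numbers are algebraic of bounded degree, and can be represented and
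  compared exactly in polynomial time.
\end{proof}

\end{document}
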